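\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ot}{\otimes}
\newcommand{\slq}{A(SL_q(2))}
\newcommand{\asq}{A(S_q^2)}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q^2}}

\title{\Large\bf CHERN NUMBERS OF QUANTUM HOPF LINE BUNDLES FROM THE QUANTUM DETERMINANT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cyclicity of a trace, applied to the products $bc$ and $da$ of generators of
$\slq$, is used to show in a few lines that the Chern number of a quantum Hopf
line bundle over the standard Podle\'s sphere is its winding number. The same
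argument gives the pairing of these bundles with an arbitrary trace.
\end{abstract}

\section*{Introduction}

This note gives a short algebraic proof of Hajac's theorem \cite[Theorem~2.1]{h}
that the quantum Hopf line bundle of winding number $\mu$ has left Chern
number~$\mu$. We attach to each bundle a linear functional on the coordinate ring
of the quantum sphere, whose value at $1$ is the Chern number, and we compare the
functionals of neighbouring bundles. The relation $bc=cb$ shows that they all
agree on~$bc$. The two formulas for the quantum determinant then show that
consecutive Chern numbers differ by one.

Section~1 fixes the algebras, the projector matrices and the Chern cyclic cocycle.
To keep the note self-contained, we also check there the two facts that the
statement of the theorem presupposes, namely that the matrices are idempotent and
that the cocycle is a trace. Section~2 contains the proof, followed by its
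consequences for the right Chern numbers and for the positive cone of the
algebraic~$K_0$.

Throughout, the ground field is $\C$, and $q\in\C$ is neither zero nor a root of
unity. We take for granted only textbook facts: the Hopf algebra structure and
the PBW basis of $\slq$, and the $q$-binomial formula (see
\cite[Chapter~IV]{k}). The case $\mu=-1$ of the theorem is due to Hajac and
Majid~\cite{hm}. The general proof in \cite{h} writes the pairing as a double
sum, shows by the Noncommutative Index Theorem that it is independent of $q$,
and takes limits in~$q$. This method is extended to quantum projective spaces
in~\cite{dl}. In \cite{w,hw} one passes instead to $C^*$-algebras and uses fibre
products to find simpler projections. The compatibility of the rank and the Chern
number with tensor products of bimodules is studied in~\cite{dlp}.

The closest earlier argument is that of Brzezi\'nski \cite[Section~3]{b}, who
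works with generalized Weyl algebras. It is already purely algebraic and proceeds
by induction on the winding number. He derives a $q$-difference recursion for the
matrix traces of the projectors, which are polynomials in one variable, finds
their constant terms, and applies a telescoping identity for the cocycle on
polynomials. The two signs of $\mu$ are separate cases. The proof below needs no
information about these polynomials, treats all $\mu\in\Z$ at once, and evaluates
the cocycle only at $1$ and~$bc$. The functionals it uses are not new: they are
the traces induced along finitely generated projective modules, which go back to
Hattori and Stallings (cf.\ \cite[Section~1]{ln}). Our contribution is the
observation that evaluating them on the defining relations of $\slq$ proves the
theorem.

\section{Preliminaries}

We keep the conventions of~\cite{h}. The algebra $\slq$ has generators $a,b,c,d$
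and relations
\begin{gather*}
ab=q^{-1}ba,\quad ac=q^{-1}ca,\quad bd=q^{-1}db,\quad cd=q^{-1}dc,\quad bc=cb,\\
ad-q^{-1}bc=da-qbc=1.
\end{gather*}
In terms of $\zeta:=-q^{-1}bc$, the last three equalities read
\begin{equation}\label{rel}
bc=cb=-q\zeta,\qquad ad=1-\zeta,\qquad da=1-q^2\zeta.
\end{equation}
The Hopf algebra structure is given entrywise by
\begin{gather*}
\Delta\begin{pmatrix}a&b\\c&d\end{pmatrix}=
\begin{pmatrix}a\ot a+b\ot c&a\ot b+b\ot d\\c\ot a+d\ot c&c\ot b+d\ot d\end{pmatrix},\\
\varepsilon\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}1&0\\0&1\end{pmatrix},
\qquad
S\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}d&-qb\\-q^{-1}c&a\end{pmatrix}.
\end{gather*}
The quantum principal Hopf fibration amounts to the grading
$\slq=\bigoplus_{\mu\in\Z}P_\mu$ in which $a,c\in P_{-1}$ and $b,d\in P_1$.

\begin{definition}[\cite{p,hm}]
The subalgebra $\asq:=P_0$ is the coordinate ring of the \emph{standard quantum
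sphere}. The $\asq$-bimodule $P_\mu$ is the \emph{quantum Hopf line bundle of
winding number~$\mu$}.
\end{definition}

We write the projector matrices of these bundles as products of a column and a
row. Recall that the Gaussian binomial coefficients $\qb nk=\qb n{n-k}$ are
polynomials in $q^2$, and that $(u+v)^n=\sum_{k=0}^n\qb nk u^kv^{n-k}$ whenever
$vu=q^2uv$. For $n\geq0$, define columns $X_{\pm n}$ and rows $Y_{\pm n}$, indexed
by $k=0,\dots,n$, by
\begin{align*}
(X_{-n})_k&=a^{n-k}c^k, & (Y_{-n})_k&=\qb nk(-q)^kb^kd^{n-k},\\
(X_{n})_k&=b^kd^{n-k}, & (Y_{n})_k&=\qb nk(-q)^{-k}a^{n-k}c^k.
\end{align*}
The entries of $X_\mu$ lie in $P_\mu$, those of $Y_\mu$ lie in $P_{-\mu}$, and
$X_0=Y_0=1$. The binomial formula gives
\[
\Delta(a^n)=\sum_{k=0}^n\qb nk a^{n-k}b^k\ot a^{n-k}c^k,\qquad
\Delta(d^n)=\sum_{k=0}^n\qb nk c^kd^{n-k}\ot b^kd^{n-k}.
\]
Apply $S$ to the first tensor factor and multiply the two factors. Since
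$\varepsilon(a^n)=\varepsilon(d^n)=1$, the antipode axiom yields
\begin{equation}\label{yx}
Y_\mu X_\mu=1,\qquad\mu\in\Z.
\end{equation}
Hence
\[
e_\mu:=X_\mu Y_\mu\in M_{|\mu|+1}(\asq)
\]
is an idempotent. It is, entry by entry, the left projector matrix of
\cite{hm,h}. The maps $p\mapsto pY_\mu$ and $w\mapsto wX_\mu$ are mutually inverse
isomorphisms between the left modules $P_\mu$ and $\asq^{|\mu|+1}e_\mu$.
In the same way, $p\mapsto X_{-\mu}p$ identifies the right module $P_\mu$ with
$e_{-\mu}\asq^{|\mu|+1}$. The right projector matrix of \cite{hm,h} is the
conjugate
\begin{equation}\label{f}
f_\mu=D_{-\mu}\,e_{-\mu}\,D_{-\mu}^{-1},\qquad
D_{\pm n}:=\operatorname{diag}\Big(\qb nk(-q)^{\mp k}\Big)_{k=0}^{n}.
\end{equation}

By a \emph{trace} (cyclic $0$-cocycle) we mean a linear functional $\tau$ on
$\asq$ that vanishes on commutators. It satisfies $\tau(\Tr UV)=\tau(\Tr VU)$ for
every $r\times s$ matrix $U$ and $s\times r$ matrix $V$ over $\asq$, where $\Tr$
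is the sum of the diagonal entries. Its Chern--Connes pairing with an idempotent
matrix $e$ is $\langle[\tau],[e]\rangle=\tau(\Tr e)$.

The rank is measured by the trace $\tau^0:=\varepsilon|_{\asq}$, and the Chern
number by the cocycle $\tau^1$ of Masuda, Nakagami and Watanabe~\cite{mnw}. Up to
non-zero scalars, the PBW monomials of degree zero are $\zeta^n$, $(ab)^m\zeta^n$
and $(cd)^m\zeta^n$, where $n\geq0$ and $m>0$. They form a basis of $\asq$, and
$\tau^1$ is defined by
\begin{equation}\label{tau}
\tau^1(\zeta^n)=(1-q^{2n})^{-1}\quad\text{for }n>0,
\end{equation}
with value zero on all other basis elements, including~$1$.

For completeness, here is the standard check that $\tau^1$ is a trace
(cf.~\cite{b}). Give $a,b$ weight $1$ and $c,d$ weight $-1$. This is a second
grading, and $\tau^1$ vanishes in non-zero weights. Since
$[gg',p]=[g,g'p]+[g',pg]$, it suffices to consider commutators of one of the
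generators $\zeta$, $ab$, $cd$ with an element of the opposite weight. These are
spanned by $[\zeta,\zeta^n]=0$ and
\[
[ab,cd\,\zeta^n]=-[cd,\zeta^nab]=h(\zeta)-h(q^2\zeta),\qquad
h(t):=q^{-1}(t^{n+2}-t^{n+1}),
\]
where we used \eqref{rel}, $a\zeta=q^{-2}\zeta a$ and $d\zeta=q^2\zeta d$. As
$\tau^1(\zeta^j-(q^2\zeta)^j)=1$ for all $j>0$, the value of $\tau^1$ on such a
commutator is $q^{-1}(1-1)=0$.

\section{Pairing of quantum Hopf line bundles with traces}

The \emph{left} and \emph{right Chern numbers} of $P_\mu$ are $\tau^1(\Tr e_\mu)$
and $\tau^1(\Tr f_\mu)$ respectively. It costs nothing to compute the pairing for
all traces at once.

\begin{theorem}\label{main}
For every trace $\tau$ on $\asq$ and every $\mu\in\Z$,
\begin{equation}\label{gen}
\tau(\Tr e_\mu)=\tau(1)+\mu\,(1-q^2)\,\tau(\zeta).
\end{equation}
In particular, the left Chern number of $P_\mu$ is $\tau^1(\Tr e_\mu)=\mu$.
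\end{theorem}

\begin{proof}
For $p\in\asq$, put $\tau_\mu(p):=\tau(\Tr X_\mu pY_\mu)$. Then $\tau_0=\tau$ and
$\tau_\mu(1)=\tau(\Tr e_\mu)$. If $u\in P_1$ and $v\in P_{-1}$, the matrices
$U:=X_\mu uY_{\mu+1}$ and $V:=X_{\mu+1}vY_\mu$ have entries in $P_0=\asq$.
By \eqref{yx}, $UV=X_\mu uvY_\mu$ and $VU=X_{\mu+1}vuY_{\mu+1}$. Therefore
\[
\tau_\mu(uv)=\tau_{\mu+1}(vu),\qquad\mu\in\Z.
\]
Taking $(u,v)=(b,c)$ and $(u,v)=(d,a)$, and using \eqref{rel}, we obtain
\[
\tau_\mu(\zeta)=\tau_{\mu+1}(\zeta),\qquad
\tau_\mu(1)-q^2\tau_\mu(\zeta)=\tau_{\mu+1}(1)-\tau_{\mu+1}(\zeta).
\]
The first equality gives $\tau_\mu(\zeta)=\tau(\zeta)$ for all $\mu\in\Z$. The
second then becomes $\tau_{\mu+1}(1)-\tau_\mu(1)=(1-q^2)\tau(\zeta)$, which proves
\eqref{gen}. Finally, $\tau^1(1)=0$ and $(1-q^2)\tau^1(\zeta)=1$ by~\eqref{tau}.
\end{proof}

\begin{remark}
Formula \eqref{gen} says that $\Tr e_\mu$ equals $1+\mu(1-q^2)\zeta$ up to a sum
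of commutators. For $\mu=0,\pm1$ the equality is exact, whereas
\begin{align*}
\Tr e_2&=1+(1-q^4)\zeta+(1-q^2)(1-q^4)\zeta^2\\
&=1+2(1-q^2)\zeta+q(1-q^2)[ab,cd].
\end{align*}
The proof of \eqref{gen} is valid for every $q\neq0$. Roots of unity are excluded
only so that \eqref{f} and \eqref{tau} make sense.\hfill$\Diamond$
\end{remark}

Turning to the right module structure, we see from \eqref{f} that $f_\mu$ and
$e_{-\mu}$ have the same diagonal entries. This recovers the first corollary
of~\cite{h}:

\begin{corollary}
For every $\mu\in\Z$, the right Chern number of $P_\mu$ is
$\tau^1(\Tr f_\mu)=-\mu$.
\end{corollary}

Thus the modules $P_\mu$ have pairwise distinct $K_0$-classes, both as left and as
right modules. Moreover, $\tau^0(1)=1$ and $\tau^0(\zeta)=0$, so \eqref{gen} also
gives $\tau^0(\Tr e_\mu)=1$. The direct sum of $e_\mu$ and the identity matrix of
size $r-1$ therefore has rank $r$ and Chern number~$\mu$, and we recover the
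estimate of the positive cone obtained in~\cite{h}:

\begin{corollary}
Every pair $(r,\mu)$ of integers with $r\geq1$ is the value of $(\tau^0,\tau^1)$
on some element of the positive cone of $K_0(\asq)$.
\end{corollary}

\end{document}
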